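# The Newton-Raphson basins of convergence in the circular pseudo-Newtonian Sitnikov problem: classification, fractal dimension and basin entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the convergence properties of the Newton-Raphson scheme in the circular pseudo-Newtonian Sitnikov problem, for any number of primaries and any value of the transition parameter $\epsilon$. Almost every complex initial condition converges to a root or escapes to infinity. The basins of the roots lie in an explicit disc, and all basins share one connected boundary. Its dimension $d$ lies strictly between 1 and 2, except at the critical value $\epsilon_c$, where the boundary is a circle. As $\epsilon\to\epsilon_c$, the dimension tends to a universal number $d_*>1$, while the basins oscillate log-periodically and have no limit. We also prove that the basin entropy on a grid of mesh $\delta$ is asymptotic to a constant times $\delta^{2-d}$, and that the boundary basin entropy converges. This law holds for every multistable hyperbolic rational iteration whose basin boundary is bounded and not contained in a circle or line.

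## 1. Introduction

In the circular Sitnikov problem, equal primaries revolve on a circle and a test particle moves on the axis of that circle [1, 2]. Among the perturbed versions of the model are those with non-spherical primaries [3] and those based on the pseudo-Newtonian potential of Ref. [4]. The perturbations create new roots of the equilibrium equation, whose Newton-Raphson basins form intricate patterns on the complex plane.

In Ref. [5], Zotos, Suraj, Jain and Aggarwal scanned these basins numerically for two and three pseudo-Newtonian primaries. They reported basins of finite area, escape to infinity elsewhere, no false convergence, and a sudden drop of the basin entropy at a critical value of the transition parameter. Similar drops were later measured for spheroidal primaries [6]. These findings rest on finite grids and finitely many parameter values, and we know of no proof of them.

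The basin entropy was introduced in Ref. [7], where a power law in the box size was derived by assuming equiprobable colors in each box. In Ref. [8] the boundary basin entropy of a flat boundary was calculated. For self-conformal fractals, renewal theory gives the asymptotics of quantities such as the area of a small neighborhood [9, 10]. The basin entropy, however, is evaluated at finitely many nodes of a rigid grid, so it also depends on how that grid is placed.

Newton maps of rational functions have been studied rigorously (see e.g., Ref. [11]), but the Sitnikov force has singularities of order $5/2$ and is not rational. Our iteration drops in degree at two values of the parameter. The limiting maps there are rescaling limits in the sense of Ref. [12], which were described for Newton maps of polynomials in Ref. [13]. A jump of the Hausdorff dimension is known in the different setting of parabolic implosion [14].

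The aim of this work is to replace the numerical picture of Ref. [5] by theorems valid for all parameters, and to obtain the limiting laws which a finite scan cannot resolve. No numerical computation is used.

The paper is arranged as follows. Section 2 reduces the model to one family of rational maps, and Section 3 locates their critical points. Section 4 classifies the basins (Theorem 1) and describes the two singular limits (Theorem 2). Section 5 gives the law of the basin entropy (Theorem 3), and Section 6 lists the conclusions. The two longer proofs are in the Appendices.

## 2. Properties of the dynamical system

Consider $n\ge2$ primaries of mass $1/n$, equally spaced on a circle of radius $R$. Adding their pseudo-Newtonian potentials, as in Ref. [5], gives on the axis

$$\Omega(z)=\frac1r-\frac{\epsilon}{2n^2r^3},\qquad r=\sqrt{z^2+R^2}.$$

The physical range is $0\le\epsilon\le1$, but we allow every $\epsilon\ge0$. Put

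$$w=\frac zR,\qquad s=w^2,\qquad \epsilon_c=\frac{2n^2R^2}{3},\qquad a=\frac{\epsilon}{\epsilon_c}-1\ge-1 .$$

The force $\Omega'$ is a constant multiple of $w(w^2-a)(w^2+1)^{-5/2}$. Its Newton-Raphson map is

$$T_a(w)=w\rho(s),\qquad \rho(s)=\frac{s(3s-2-5a)}{D(s)}=1+\frac{(s-a)(s+1)}{D(s)},\tag{1}$$

where $D(s)=2s^2-(3+4a)s+a$.

The two systems of Ref. [5] have $(n,R^2,\epsilon_c)=(2,\frac14,\frac23)$ and $(3,\frac13,2)$. Hence the basin diagram for three primaries at $\epsilon$ is exactly that for two primaries at $\epsilon/3$, enlarged by $2/\sqrt3$.

A rational map $T$ is *hyperbolic* if all its critical points are attracted to attracting cycles. Suppose that $T$ is hyperbolic, with a bounded Julia set $J$ of Hausdorff dimension $d$. We use the following standard facts [15–17]. Throughout, $\Delta(x,r)$ is a disc and $C$ is a constant which may change from line to line.

**(F1)** The complement of $J$ is the union of the basins of the attracting cycles. Each basin contains a critical point and has boundary $J$.

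**(F2)** For some $r_0>0$, all inverse branches of all iterates are univalent on the discs $\Delta(y,4r_0)$, $y\in J$. On $\Delta(y,2r_0)$ they have bounded distortion and contract exponentially.

**(F3)** Call a measure $m$ *$t$-conformal* if $m(TX)=\int_X|T'|^t\,dm$ whenever $T$ is injective on $X$. A $t$-conformal probability measure on $J$ exists only for $t=d$, and $0<d<2$. This measure $\mu$ is unique and ergodic, and $\mu(\Delta(x,r))\asymp r^d$ for $x\in J$, $r\le1$.

**(F4)** Let $\mathcal L_{T,t}\,\varphi(y)=\sum_{T(x)=y}|T'(x)|^{-t}\varphi(x)$. Near $J$ the functions $\mathcal L^j_{T,d}1$ are uniformly Lipschitz and bounded above and away from zero. A limit $g$ of their Cesàro means is positive and Lipschitz, and satisfies $\mathcal L_{T,d}\,g=g$ and $\chi:=\int g\log|T'|\,d\mu>0$. For $t<d$, $\mathcal L^j_{T,t}1\to\infty$ uniformly near $J$.

## 3. Parametric variation of the roots and the critical points

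Let $a\ne-1,0$. The roots are $0$ and $\pm\sqrt a$. With $s_0=(2+5a)/3$ we have

$$D(0)=a,\qquad D(a)=-2a(a+1),\qquad D(s_0)=-\tfrac{10}{9}(a+1)^2,\tag{2}$$

so nothing cancels in Eq. (1) and $T_a$ has degree five. Its fixed points are the three superattracting roots, $\infty$ with multiplier $2/3$, and $\pm i$ with multiplier $7/5$. Moreover,

$$T_a'(w)=\frac{s(s-a)q(s)}{D(s)^2},\qquad q(s)=6s^2-(23+20a)s+6+15a .\tag{3}$$

**Lemma 1.** *The zeros $p_1,p_2$ of $D$ and $c_1,c_2$ of $q$ are real, with $-1<p_1<c_1<p_2<c_2$ and $c_1<3/4$. The critical points $\pm\sqrt{c_2}$ escape to infinity.*

*Proof.* Write

$$D=(s+1)(2s-1)-(a+1)(4s-1),\qquad q=3(s+1)(2s-3)-5(a+1)(4s-3).\tag{4}$$

Then $D(-1)>0>D(1/4)$ and $q(3/4)<0$. Hence $-1<p_1<1/4<p_2$ and $c_1<3/4<c_2$. At a zero $p$ of $D$, elimination of $a$ gives

$$q(p)=-(p+1)\frac{(4p-1)^2+5}{4p-1}.$$

Thus $q(p_1)>0>q(p_2)$, which proves the ordering.

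By Eq. (2), $p_2>a$, so $\rho>1$ on $(p_2,\infty)$. Every real orbit starting above $\sqrt{p_2}$ therefore increases to infinity. The negative side follows because $T_a$ is odd. ∎

Only the fate of $\pm\sqrt{c_1}$ remains to be found.

## 4. The Newton-Raphson basins of convergence

Let $J_a$ be the Julia set of $T_a$ and $d(\epsilon)$ its Hausdorff dimension. Orbits which hit a pole count as escaping.

**Theorem 1.** *For every $n\ge2$ and $\epsilon\ge0$:*

1. *$T_a$ is hyperbolic. Every initial condition outside $J_a$ converges to a root or escapes. The set $J_a$ has zero area and is the boundary of every basin, including the escape basin.*
2. *Every initial condition with $|z|^2\ge R^2\left(\frac52+3\max(a,0)\right)$ escapes.*
3. *$J_a$ is connected. The basin of the central root is one simply connected domain if $\epsilon\le\epsilon_c$, and has infinitely many components if $\epsilon>\epsilon_c$.*
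4. *At $\epsilon_c$ the boundary is the circle $|z|=R$. For all other values, $1<d(\epsilon)<2$. The function $d$ is real-analytic on $(0,\epsilon_c)$ and on $(\epsilon_c,\infty)$.*

We first prove part 2. With $X=3s-2-5a$,

$$\frac1\rho=\frac23-\frac{5+2a-3a/s}{3X}.$$

In the stated region, $|X|\ge\frac{11}2+4a$ if $a\ge0$, and $|X|\ge\frac{15}2-|2+5a|$ if $-1\le a\le0$. Both bounds exceed $5+2a+\frac65|a|$, which bounds the numerator. So $|\rho|$ is at least a constant greater than one there, and the orbit escapes.

For connectedness we use Shishikura's theorem [18]: a disconnected Julia set contains two fixed points, each repelling or of multiplier one, in different components. For $a\ne-1,0$ it is therefore enough to join $i$ to $-i$ inside $J_a$.

### 4.1. Case I: $0<\epsilon<\epsilon_c$

Here $-1<a<p_1<0$, by Eq. (2). Define

$$E(s)=D(s)(\rho(s)+1)=(s+1)(5s-1)-(a+1)(9s-1).$$

At $s=0$ and $s=s_0$ we have $E=D<0$. At $c_1$, Lemma 1 gives $D<0$, and elimination of $a$ through Eq. (4) gives

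$$E(c_1)=\frac{(c_1+1)(46c_1^2-8c_1+6)}{5(4c_1-3)}<0 .$$

By convexity, $D$ and $E$ are negative on the smallest interval $I$ containing $0$, $s_0$ and $c_1$. Hence $\rho>-1$ on $I$. Also $s>p_1>a$ on $I$, so $\rho<1$ by Eq. (1). The map $s\mapsto s\rho(s)^2$ thus sends $I$ into itself and contracts it to zero.

Consequently the connected set $\{w:w^2\in I\}$ lies in the immediate basin $U_0$ of the origin. It contains $\pm\sqrt{c_1}$, so $T_a$ is hyperbolic. It also contains all preimages of $0$, so $U_0$ is the whole central basin and $\partial U_0=J_a$.

The complement of the immediate basin $U_\infty$ of infinity consists of $\overline{U_0}$ and of domains whose boundaries lie in $\overline{U_0}$. It is connected, so $U_\infty$ is simply connected and $\partial U_\infty$ is connected. Since $\rho>1$ for $s<-1$, the rays $\pm i(1,\infty)$ lie in $U_\infty$. Hence $\pm i\in\partial U_\infty$. It follows that $J_a$ is connected, and therefore $U_0$ is simply connected.

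### 4.2. Case II: $\epsilon>\epsilon_c$

Now $0<p_1<a<p_2$, so there is no pole between $\sqrt{c_1}$ and $\sqrt a$. Strictly between these points, $s-a$ and $q(s)$ have the same sign, whichever of the two points is larger. Thus $T_a$ is increasing there. Since $D<0$, Eq. (1) shows that each step moves towards $\sqrt a$. The orbit of $\sqrt{c_1}$ therefore converges monotonically to $\sqrt a$, and $T_a$ is hyperbolic.

The only critical point in $U_0$ is the origin. By Böttcher's theorem [15, §9], $U_0$ is simply connected and $T_a$ has degree three on it. As $3<5$, the central basin has another component. Successive preimages of that component give infinitely many.

Finally, $0<\rho<1$ for $-1<s<0$, so the segment $(-i,i)$ lies in $U_0$. The connected set $\partial U_0$ contains $\pm i$, and $J_a$ is connected.

### 4.3. Case III: $\epsilon=0$ or $\epsilon=\epsilon_c$

At these values the degree drops to three:

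$$T_{-1}(w)=\frac{3w^3}{2w^2-1},\qquad T_0(w)=w\,\frac{2-3w^2}{3-2w^2}.$$

In the variable $u=1/w$, the first map is the polynomial $(2u-u^3)/3$. The disc $|u|<1$ contains both finite critical points and is attracted to $u=0$. So the map is hyperbolic, its Julia set is connected, and the basin of $w=0$ is a simply connected domain.

The second map is a Blaschke product fixing the origin. It is hyperbolic, the disc $|w|<1$ converges to $0$, and the exterior escapes.

### 4.4. An overview analysis

Together with (F1) and (F3), the three cases prove parts 1 and 3 of Theorem 1, and $d<2$.

By Przytycki's theorem [19], the boundary of a simply connected immediate attracting basin has dimension greater than one, unless the map is a Blaschke product in some coordinate or a two-to-one factor of one. An exceptional map has at most two attracting fixed points, and if it has two, their multipliers have equal modulus. For $a\neq-1,0$ our map has four attracting fixed points. For $a=-1$ it has two, with multipliers $0$ and $2/3$. Hence $d>1$ for $\epsilon\ne\epsilon_c$.

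The dimension is real-analytic in analytic families of hyperbolic maps of fixed degree [20]. This completes the proof of Theorem 1. ∎

We now describe the approach to the two singular values. Let

$$P(v)=\tfrac12(3v-v^3),\qquad d_*=\dim J(P).$$

This polynomial is the Newton map of $u^3-u$ in the variable $v=1/u$. Its critical points $1,-1,\infty$ are all fixed, so $1<d_*<2$ by the same argument. Put $G(x)=T_0(x)=1/T_0(1/x)$. We introduce the Poincaré and Koenigs functions [15, §8]

$$\Lambda(\xi)=\lim_{j\to\infty}P^j(\lambda^{-j}\xi),\qquad \mathcal K(x)=\lim_{j\to\infty}\lambda^{-j}G^j(x),\tag{5}$$

with $\lambda=3/2$. The function $\Lambda$ is entire, and $\Lambda(\lambda\xi)=P(\Lambda(\xi))$. The function $\mathcal K$ is holomorphic and non-zero on the set $U$ of points which tend to $\infty$ under $G$ without landing on it.

Write $a=\beta^2$, with $\beta$ on the positive real or positive imaginary axis. For $\alpha\in\{1,-1,\infty\}$ define

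$$B_\beta(\alpha)=\{w:\ 1/w\in U\ \text{ and }\ \Lambda(\beta\mathcal K(1/w))\text{ is attracted to }\alpha\text{ by }P\}.$$

These three open sets fill the unit disc up to zero area. They are unchanged when $\beta$ is multiplied by $2/3$, that is, when $\epsilon-\epsilon_c$ is multiplied by $4/9$.

**Theorem 2.**

1. *Although $d(\epsilon_c)=1$, as $\epsilon\to\epsilon_c$ from either side*
$$d(\epsilon)=d_*+O\big(|\epsilon-\epsilon_c|^{d_*/2}\big).$$
2. *In the same limit, the symmetric difference between $B_\beta(\alpha)$ and the basin of the root $w=\beta/\alpha$ has area tending to zero. The total converging area on the $z$ plane tends to $\pi R^2$.*
3. *The individual basins have no limit. For each side of $\epsilon_c$ there is a disc of initial conditions which alternates infinitely often between the central basin and the basin of an outer root.*
4. *As $\epsilon\to0^+$, $d(\epsilon)\to\max\{d(0),\ \dim J(u^2+\frac35u)\}$.*

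The proof is in Appendix A. It also shows that reaching the cluster of roots takes $\log(1/|a|)/(2\log\frac32)+O(1)$ iterations. For two primaries, the leading term differs by about 2 between $\epsilon=0.666$ and $\epsilon=0.67$. This is consistent with the most probable iteration counts, 13 and 11, in Table 1 of Ref. [5].

## 5. Parametric evolution of the basin entropy

Take a square grid with box centers $c\in c_0+\zeta\,\mathbb Z[i]$, where $c_0,\zeta\in\mathbb C$, and mesh $\delta=|\zeta|$. Each box carries the nodes $c+\zeta y_1,\dots,c+\zeta y_m$, where $m\ge2$ and the $y_j$ are fixed and distinct. A node is colored by its attractor, and nodes on $J$ receive one extra color.

Let $S$ be the sum, over all boxes, of the Gibbs entropy of the color frequencies. Let $N_b$ be the number of boxes with more than one color. Consider a rectangular frame of area $A_f$ which contains $J$ in its interior, and let $N\sim A_f\delta^{-2}$ be the number of its boxes. The basin entropy and the boundary basin entropy are $S_b=S/N$ and $S_{bb}=S/N_b$ [7]. By Theorem 1(2), the frame $[-1,1]^2$ used in Ref. [5] qualifies for both systems and all $\epsilon\le1$.

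**Theorem 3.** *Let $T$ be a hyperbolic rational map with at least two attracting cycles, whose Julia set is bounded and not contained in a circle or line. There are constants $0<\kappa_S,\kappa_N<\infty$, depending only on $T$ and the $y_j$, such that*

$$\delta^dS\to\kappa_S,\qquad \delta^dN_b\to\kappa_N\qquad(\delta\to0),$$

*uniformly in the position and orientation of the grid. Consequently*

$$S_b\sim\frac{\kappa_S}{A_f}\,\delta^{2-d},\qquad S_{bb}\to\frac{\kappa_S}{\kappa_N}.\tag{6}$$

The proof is in Appendix B. By Theorem 1, Eq. (6) holds in the Sitnikov problem for every $\epsilon\ne\epsilon_c$. At $\epsilon_c$ only $O(1/\delta)$ boxes meet the boundary, so $S_b=O(\delta)$. Hence, for fixed $\epsilon\ne\epsilon_c$,

$$S_b(\epsilon_c)/S_b(\epsilon)=O\big(\delta^{\,d(\epsilon)-1}\big).$$

By Theorem 2, the exponent tends to $d_*-1>0$ as $\epsilon\to\epsilon_c$. The drop seen in Ref. [5] thus corresponds to a true discontinuity of the scaling exponent.

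Two statements of Ref. [5] need qualification. First, the boundary is not always fractal, and $S_{bb}>\log2$ does not always hold. At $\epsilon=0$ and at $\epsilon_c$ there are only two basins, so $S_{bb}\le\log2$ whenever no node lies on the boundary.

Second, $S_b$ does not vanish in the Newtonian limit. Nodes off $J_{-1}$ keep their color for small $\epsilon$ (see property (S1) below). Thus $S_b(\epsilon)\to S_b(0)>0$ for almost every position of a sufficiently fine grid.

## 6. Concluding remarks

The Newton-Raphson dynamics of the circular pseudo-Newtonian Sitnikov problem has been reduced to one family of rational maps and analyzed for all parameters. The main results are the following:

1. False attractors never occur, and the basins of the roots lie in an explicit disc.
2. The basin boundary is connected and has zero area. For $\epsilon\ne0,\epsilon_c$ the four basins have the Wada property.
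3. The boundary is fractal precisely when $\epsilon\ne\epsilon_c$. At $\epsilon_c$ its dimension jumps from a universal value $d_*$ to 1.
4. Near $\epsilon_c$ the basins asymptotically repeat whenever $\epsilon-\epsilon_c$ is multiplied by $4/9$.
5. The basin entropy obeys an exact asymptotic power law, and the boundary basin entropy has a limit independent of how the grid is placed.

We have not evaluated $d_*$ or $\kappa_S/\kappa_N$, and we have not decided which of the two dimensions in Theorem 2(4) is larger. These questions are suited to validated numerics.

## Appendix A. The two singular limits

### A.1. A common setting

We conjugate $T_a$ to a map $F_\beta$, where $\beta\to0$.

*Family I ($\epsilon\to\epsilon_c$).* Put $a=\beta^2$ and $v=\beta/w$. Then

$$F_\beta(v)=v\,\frac{3+4a-v^2-2a/v^2}{2+5a-3a/v^2}.\tag{A.1}$$

Here $P$, $G$ and $\lambda$ are as in Section 4.4, and we set $Z=\{0\}$.

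*Family II ($\epsilon\to0$).* Put $a=\beta-1$ with $\beta>0$, $w=i(1-v/2)$ and $\sigma=v-v^2/4$. Then

$$F_\beta(v)=v+\frac{(2-v)\sigma(\sigma-\beta)}{3\sigma-5\beta-2\sigma^2+4\beta\sigma}.$$

Here $P$ denotes $T_{-1}$ in the variable $v$, and

$$G(x)=\frac{x(5x-7)}{3x-5},\qquad \lambda=\frac53,\qquad Z=\{0,4\}.$$

The symmetry $v\mapsto4-v$ transfers all estimates from $0$ to $4$. The critical points of $G$ are $1$, which is fixed, and $7/3$, which increases to $\infty$. The change $u=-2/(5(x-1))$ conjugates $G$ to $u^2+\frac35u$.

In both families $P$ and $G$ are hyperbolic. We write $d_P$ and $d_G$ for the dimensions of their Julia sets. The points of $Z$ are repelling fixed points of $P$ with multiplier $\lambda$, and $G(x)=\lambda x+O(1)$ at infinity. So Eq. (5) defines $\Lambda$ and $\mathcal K$ in both families, with $\Lambda$ meromorphic in Family II. The formulae for $F_\beta$ give three properties, with convergence in the spherical metric.

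**(S1)** $F_\beta\to P$ locally uniformly off $Z$.

**(S2)** $G_\beta(x):=F_\beta(\beta x)/\beta\to G(x)$ locally uniformly on $\mathbb C$.

**(S3)** For a large constant $A$, both $F_\beta(v)/(\lambda v)$ and $F_\beta'(v)/\lambda$ equal $1+O(|v|+|\beta/v|)$ on the annulus $\mathcal A=\{A|\beta|\le|v|\le1/A\}$.

By (S1), a compact subset of a basin of $P$ lies in the corresponding basin of $F_\beta$ for small $\beta$. In particular, $J(F_\beta)$ eventually lies in any given neighborhood of $J(P)$. By (S2), compact subsets of the basin of the finite attractor of $G$ eventually miss $J(G_\beta)$.

Along an orbit $v_j,\dots,v_l$ in $\mathcal A$, the modulus grows by a factor of at least $1.4$ per step. The errors in (S3) therefore sum geometrically, and

$$\frac{v_l}{\lambda^{l-j}v_j}\quad\text{and}\quad\frac{(F_\beta^{\,l-j})'(v_j)}{\lambda^{l-j}}\quad\text{equal}\quad1+O(|\beta/v_j|+|v_l|).\tag{A.2}$$

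Moreover, $F_\beta$ is injective on $\mathcal A$. Indeed, $F_\beta'$ is close to $\lambda$ there, and two points of an annulus are joined inside it by a path at most $\pi/2$ times as long as their distance.

### A.2. Crossing the annulus

**Lemma 2.** *Suppose $\beta_k\to0$ and $\beta_k\lambda^{n_k}\to\tau\ne0$, with integers $n_k$. Let $X\subset U$ be compact, and suppose that $\Lambda(\tau\mathcal K(X))$ lies in the $P$-basin of an attractor $\alpha$. Then $\beta_kX$ lies in the $F_{\beta_k}$-basin of $\alpha$ for large $k$.*

*Proof.* Fix a large $j$, and let $v_l=F^l_{\beta_k}(\beta_kx)$ for $x\in X$. By (S2),

$$v_j=\beta_k\lambda^j\mathcal K(x)\,\big(1+O(\lambda^{-j})+o(1)\big).$$

By Eq. (A.2) and induction, the orbit remains in $\mathcal A$ from time $j$ to time $n_k-j$, and

$$v_{n_k-j}=\lambda^{-j}\tau\mathcal K(x)\,\big(1+O(\lambda^{-j})+o(1)\big).$$

Choose a compact neighborhood $Y$ of $\tau\mathcal K(X)$ such that $\Lambda(Y)$ lies in the basin of $\alpha$. By Eq. (5), for large $j$ the compact set $\lambda^{-j}Y$ lies in that basin too. It contains $v_{n_k-j}$ for large $k$, and (S1) finishes the proof. ∎

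Every sequence $\beta_k\to0$ has a subsequence as in the lemma, with $\tau$ on the same half-axis as the $\beta_k$.

*Proof of Theorem 2(2).* Along such a subsequence, each $w\in B_\tau(\alpha)$ eventually lies both in $B_{\beta_k}(\alpha)$ and in the basin of $\beta_k/\alpha$. Each $w$ with $|w|>1$ eventually escapes. Theorem 1(2) and dominated convergence give the claim. ∎

*Proof of Theorem 2(3).* We have $P(-2)=1$, and $\Lambda$ has dense image. So for an open set of $\xi$, the value $\Lambda(\xi)$ has negative real part and is attracted to $1$. Choose such a $\xi$ whose ray $(0,\infty)\xi$ contains no zero of $\Lambda$.

Since $\Lambda(\lambda^j\xi)\to1$, the function $\Lambda$ takes a non-zero imaginary value on this ray. That value is attracted to $\infty$, because $P(iy)=i(3y+y^3)/2$.

The function $\mathcal K$ takes every argument. Hence on either half-axis there are $\tau,\tau'$ such that $B_\tau(1)\cap B_{\tau'}(\infty)$ contains a closed disc. Apply Lemma 2 to this disc along $\beta=\tau\lambda^{-k}$ and along $\beta=\tau'\lambda^{-k}$. ∎

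The lemma also gives a fourth property.

**(S4)** A fixed neighborhood of the critical points of $G$ misses $J(G_\beta)$ for all small $\beta$.

Only the escaping critical points need attention. In Family I they are given by $x^2=(23+\sqrt{385})/12>3/2$, and by symmetry we take the positive one. In both families the critical orbit is then positive, so $\mathcal K(x)>0$.

In Family I, $\Lambda$ maps the positive real axis into $(0,1)$, which is attracted to $1$. It maps the positive imaginary axis into itself, and this is attracted to $\infty$. In Family II, $\Lambda$ maps the positive axis into $(0,2)$. This interval is attracted to $2$, since $P$ acts on $y=1-v/2$ by $y\mapsto3y^3/(2y^2+1)$.

Thus Lemma 2 applies on a neighborhood of the critical point for every possible $\tau$. A sequence of Julia points tending to the critical point is therefore impossible, which proves (S4).

### A.3. The limit of the dimension

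We examine the atoms of limits of conformal measures, a strategy used in Ref. [21]. Let $m_\beta$ be the conformal measure of $F_\beta$ and $t_\beta\in(1,2)$ its exponent. Take a sequence along which $t_\beta\to t$ and $m_\beta\to m$ weakly. Then $m$ is supported on $J(P)$ and is $t$-conformal on sets which avoid $Z$.

*Step 1: $t\ge\max(d_P,d_G)$.* Each point of $Z$ has a preimage outside $Z$, so $m$ is not concentrated on $Z$. The set $X=J(P)\setminus Z$ satisfies $P^{-1}X\subset X$. Hence

$$\int_X\mathcal L^j_{P,t}1\,dm=m(P^{-j}X)\le1,$$

and (F4) gives $t\ge d_P$.

Suppose $t<d_G$. Choose a compact neighborhood $W$ of $J(G)$ and $j$ such that $G^{-j}W\subset\operatorname{int}W$ and $\mathcal L^j_{G,t}1\ge3$ on $W$. These inverse branches persist by (S2), so $\mathcal L^{jl}_{G_\beta,t_\beta}1\ge2^l$ on $W$ for all $l$. Since $W$ contains a repelling periodic point of $G_\beta$, this contradicts (F4).

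*Step 2: the mass of rings.* We claim that

$$m_\beta\{r\le|v|<2r\}\le Cr^{t_\beta}\qquad(r\ge A|\beta|).\tag{A.3}$$

This is trivial for $r>1/(4A)$. Otherwise, take the largest $j$ with $\lambda^jr\le1/(4A)$. By Eq. (A.2), the first $j$ images of the ring stay in $\mathcal A$. So $F_\beta^j$ is injective on the ring, with derivative at least $1/(Cr)$. Conformality gives Eq. (A.3).

*Step 3: the mass of the core.* Let $M_\beta=m_\beta(\Delta(0,A|\beta|))$. After passing to a subsequence, one of two alternatives holds.

(a) The ratio $M_\beta/|\beta|^{t_\beta}$ is bounded. Summing Eq. (A.3) gives

$$m_\beta(\Delta(0,r))\le Cr^{t_\beta}\qquad(r\ge|\beta|).\tag{A.4}$$

Then $m(Z)=0$, so $m$ is the conformal measure of $P$ and $t=d_P$.

(b) The ratio $\eta_\beta=|\beta|^{t_\beta}/M_\beta$ tends to zero. Let $\tilde m_\beta$ be the measure $m_\beta/M_\beta$ in the variable $x=v/\beta$. It gives mass at most $C\eta_\beta r^{t_\beta}$ to each ring $r\le|x|<2r$ with $r\ge A$. A limit $\tilde m$ is therefore a probability measure on $|x|\le A$.

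The poles of $G$ are simple. On a small fixed disc $V$ around a finite pole, $G_\beta$ is injective, with

$$|G_\beta|>A,\qquad |G_\beta'|\ge|G_\beta|^2/C.\tag{A.5}$$

Hence $\tilde m_\beta(V)\le C\int_{|x|\ge A}|x|^{-2t_\beta}d\tilde m_\beta\le C\eta_\beta$. Together with (S4), this shows that the support of $\tilde m$ avoids the poles and the critical points of $G$.

It follows that $\tilde m$ is $t$-conformal near its support, and that the support is forward invariant. Being bounded, the support misses the basin of $\infty$. It misses the other basin by (S2). So it lies in $J(G)$, and $t=d_G$ by (F3).

Steps 1 and 3 give $t=\max(d_P,d_G)$. In Family II this is Theorem 2(4). In Family I we have $d_G=1<d_*$, so alternative (b) never occurs. Thus $t_\beta\to d_*$, the measures $m_\beta$ converge to the conformal measure of $P$, and Eq. (A.4) holds for all small $\beta$.

### A.4. The rate in Family I

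Write $t=t_\beta$, and let $g$ and $\chi$ be given by (F4) for $P$. We claim that for $y\in J(F_\beta)$,

$$|\mathcal L_{F_\beta,t}\,g(y)-\mathcal L_{P,t}\,g(y)|\le C\min(1,|\beta/y|^2).\tag{A.6}$$

By (S1)–(S4), $|F_\beta'|$ is bounded away from zero on $J(F_\beta)$, so both terms are bounded. We may therefore assume that $|y/\beta|$ is large.

Two of the five preimages of $y$ then lie in the discs $\beta V$. By Eq. (A.5) they contribute $O(|\beta/y|^{2t})$. For the other three, Eq. (A.1) gives

$$F_\beta-P=O(|\beta|^2/|v|),\qquad F_\beta'-P'=O(|\beta/v|^2)\qquad(A|\beta|\le|v|\le4).$$

Each $P$-preimage $u$ of $y$ has $|u|\ge|y|/C$ and $|P'(u)|\ge1/C$. By Rouché's theorem there is an $F_\beta$-preimage within $O(|\beta|^2/|y|)$ of $u$. The corresponding terms differ by $O(|\beta/y|^2)$, which proves Eq. (A.6).

By Eq. (A.4) and $d_*<2$, the $m_\beta$-integral of the right side of Eq. (A.6) is $O(|\beta|^t)$. Moreover,

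$$\int\mathcal L_{F_\beta,t}\,g\,dm_\beta=\int g\,dm_\beta=\int\mathcal L_{P,d_*}g\,dm_\beta .$$

The mean value theorem in the exponent now yields

$$O(|\beta|^t)=\int(\mathcal L_{P,d_*}-\mathcal L_{P,t})g\,dm_\beta=(t-d_*)(\chi+o(1)).$$

Thus $t-d_*=O(|\beta|^t)$. This implies $|\beta|^{t-d_*}\to1$, and Theorem 2(1) follows. ∎

## Appendix B. The law of the basin entropy

A covering argument and (F3) give

$$\operatorname{Area}\{c\in\Delta(x,r):\operatorname{dist}(c,J)\le\eta\}\le C\eta^{2-d}r^d\qquad(0<\eta\le r).\tag{B.1}$$

We also use Theorem 1.1(2) of Oh and Winter [22]. It applies to hyperbolic maps whose Julia set is not contained in a circle of the Riemann sphere. For some $e>0$ and every $\psi\in C^4(S^1)$ with mean $\langle\psi\rangle$, the multipliers $\gamma$ of the primitive cycles satisfy

$$\sum_{|\gamma|<t}\psi(\gamma/|\gamma|)=\langle\psi\rangle\operatorname{Li}(t^d)+O(t^{d-e}).$$

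So for fixed $\eta>0$ and large $t$, any given sector contains a multiplier with $t\le|\gamma|<(1+\eta)t$. Hence the repelling multipliers generate a dense subgroup of $\mathbb C^*$.

Call a bounded real function $\Phi(c,\zeta)$, defined for $c\in\mathbb C$ and small $\zeta\neq0$, an *observable* if:

**(O1)** for some $L$, $\Phi(c,\zeta)=0$ whenever $\operatorname{dist}(c,J)\ge L|\zeta|$;

**(O2)** $|\Phi(c+\zeta y,\zeta e^\sigma)-\Phi(c,\zeta)|\le C(|y|+|\sigma|)$ for complex $y,\sigma$ of modulus at most one;

**(O3)** for every $L'$, $\Phi(T(c),T'(c)\zeta)=\Phi(c,\zeta)+O(|\zeta|)$ uniformly for $\operatorname{dist}(c,J)\le L'|\zeta|$.

### B.1. Averaging over the position of the box

The first step is a renewal statement of the type found in Refs. [9, 10], with rotations included. We prove it by a maximum argument in the manner of Choquet and Deny [23].

**Lemma 3.** *For every observable, the measures $\nu_\zeta=|\zeta|^{d-2}\Phi(c,\zeta)\,dA(c)$ converge weakly to $\kappa(\Phi)\mu$ as $\zeta\to0$, for some constant $\kappa(\Phi)$.*

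*Proof. Step 1: limits along a sequence.* Let $\zeta_k\to0$. By (O1), (O2) and Eq. (B.1), the measures $\nu_{\xi\zeta_k}$ are bounded and Lipschitz in $\log\xi$, in total variation. Along a subsequence they converge weakly, locally uniformly in $\xi\in\mathbb C^*$.

The same estimates on discs, together with (F3), show that the limits have the form $h(\cdot,\xi)\mu$. The function $h$ is bounded and Lipschitz in $\log\xi$, uniformly in its first argument.

Change variables by a local inverse of $T$, and use (O3). The Jacobian $|T'|^{-2}$ and the rescaling of $|\zeta|^{d-2}$ together produce the factor $|T'|^{-d}$, which is also the factor for $\mu$. By (O2) and a partition of unity, we may pass to the limit with the variable parameter $T'(c)\xi$. We obtain

$$h(x,\xi)=h(T(x),T'(x)\xi)\tag{B.2}$$

for all $\xi$ and all $x$ outside a completely invariant null set.

*Step 2: $h$ is constant.* Let $p$ be a repelling periodic point with multiplier $\gamma$. Put

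$$f(x,\xi)=h(x,\gamma\xi)-h(x,\xi),\qquad M=\sup_\xi\operatorname*{ess\,sup}_x f(x,\xi).$$

The function $f$ also satisfies Eq. (B.2). Choose $\xi_l$ such that $X_l=\{x: f(x,\xi_l)>M-1/l\}$ has positive measure, and take a density point $x_l$ of $X_l$.

By (F2), a sufficiently high iterate has an inverse branch $\phi_l$, on a disc of radius $2r_0$, which sends the center to $x_l$ and sends all but measure $1/l$ of the disc into $X_l$. Along a subsequence these discs contain a fixed disc $V=\Delta(y_0,r_0)$ with $y_0\in J$, and $\phi_l'/\phi_l'(y_0)$ converges uniformly on $V$ to a non-vanishing function $\omega$. With $\theta_l=\xi_l/\phi_l'(y_0)$, Eq. (B.2) gives

$$f(y,\theta_l/\omega(y))\to M\quad\text{in }\mu\text{-measure on }V.$$

Let $\psi_0$ be an inverse branch of an iterate which maps a neighborhood of $p$ into $V$. Let $\psi$ be the inverse branch fixing $p$ with derivative $1/\gamma$, and put $\psi_j=\psi_0\circ\psi^j$. Applying Eq. (B.2) again, for each $j$,

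$$f\Big(y,\frac{\theta_l}{\omega(\psi_j(y))\,\psi_j'(y)}\Big)\to M\quad\text{in measure near }p .$$

At $y=p$ the second argument equals $\theta_l'\gamma^j$, where $\theta_l'$ does not depend on $j$.

Fix an integer $K$ and $\eta>0$. By the Lipschitz bound, for large $l$ there is a point $y$ close to $p$ with $f(y,\theta_l'\gamma^j)\ge M-\eta$ for all $0\le j<K$. The sum of these values telescopes, so $K(M-\eta)\le2\|h\|_\infty$. Hence $M\le0$. The same argument for $-h$ gives $f=0$.

The multipliers generate a dense group, so $h$ does not depend on $\xi$. By Eq. (B.2) and ergodicity, $h$ is a constant $\kappa$.

*Step 3: $\kappa$ does not depend on the sequence.* Let $\varphi(c,u)$ be the mean of $\Phi(c,\zeta)$ over the circle $|\zeta|=e^{-u}$, and let $\ell=\log|T'|$. Define

$$I(t)=\int g(c)\int_t^{t+\ell(c)}e^{(2-d)u}\varphi(c,u)\,du\,dA(c),$$

where the outer integral is over a fixed small neighborhood of $J$. For $t\le t'\le t+1$,

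$$I(t')-I(t)=\int_t^{t'}e^{(2-d)u}\int g(c)\Big[|T'(c)|^{2-d}\varphi(c,u+\ell(c))-\varphi(c,u)\Big]dA(c)\,du .$$

By (O3) and Eq. (B.1), replacing $\varphi(c,u+\ell(c))$ by $\varphi(T(c),u)$ changes this by $O(e^{-t})$. After the replacement the inner integral vanishes, by a change of variables and $\mathcal L_{T,d}\,g=g$.

Hence $I(t)$ has a limit as $t\to\infty$. Along $t=-\log|\zeta_k|$ this limit is $\kappa\chi$. Since $\chi>0$, the constant $\kappa$ is determined. ∎

### B.2. Passing to a rigid grid

**Lemma 4.** *For every observable, $|\zeta|^d\sum_{k\in\mathbb Z[i]}\Phi(c_0+\zeta k,\zeta)\to\kappa(\Phi)$ as $\zeta\to0$, uniformly in $c_0$.*

We derive the decay of Fourier coefficients from a renewal statement and an average over scales. Li [24] used this idea for stationary measures.

*Proof.* The periodic functions $W_\zeta(y)=\delta^d\sum_k\Phi(\zeta(y+k),\zeta)$ are uniformly bounded and Lipschitz, because only $O(\delta^{-d})$ terms are non-zero. Their means equal $\nu_\zeta(\mathbb C)$, which tends to $\kappa(\Phi)$. By the Arzelà–Ascoli theorem, it suffices to show that $\widehat W_\zeta(k)\to0$ for each $k\ne0$.

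Fix $k\neq0$, write $e_k(y)=\exp(-2\pi i\operatorname{Re}(\bar ky))$, and for $K\ge L$ define

$$\Psi_K(c,\zeta)=\frac1{\pi K^2}\left|\int_{|y|<K}\Phi(c+\zeta y,\zeta)\,e_k(y)\,dA(y)\right|.$$

Fubini's theorem gives $|\widehat W_\zeta(k)|\le\delta^{d-2}\int\Psi_K(c,\zeta)\,dA(c)$. The function $\Psi_K$ inherits (O1) and (O2) from $\Phi$. It also inherits (O3), because $T(c+\zeta y)=T(c)+T'(c)\zeta y+O(\delta^2)$ and $T'(c+\zeta y)=T'(c)+O(\delta)$. By Lemma 3,

$$\limsup_{\zeta\to0}|\widehat W_\zeta(k)|\le\kappa(\Psi_K).$$

The limit defining $\kappa(\Psi_K)$ is unchanged if we replace $\zeta$ by $\zeta/\tau$ and average over the disc $|\tau-1|<\eta\le\frac12$. Substitute $y=\tau x$ in $\Psi_K(c,\zeta/\tau)$. Then replace $\Phi(c+\zeta x,\zeta/\tau)$ by $\Phi(c+\zeta x,\zeta)$, the domain by $|x|<K$, and the powers of $|\tau|$ by one. Integrating first over $c$, and using (O2) and Eq. (B.1), shows that the normalized error is at most $C\eta$, with $C$ independent of $K$.

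What remains of $\Psi_K(c,\zeta/\tau)$ is $|\widehat{\varphi_c}(k\bar\tau)|/(\pi K^2)$, where

$$\varphi_c(x)=\mathbf 1_{\{|x|<K\}}\,\Phi(c+\zeta x,\zeta).$$

By Eq. (B.1), $\|\varphi_c\|_2^2\le CK^d$. The frequency $k\bar\tau$ ranges over a disc of radius at least $\eta$. By the Cauchy–Schwarz inequality and Plancherel's theorem, the average of $|\widehat{\varphi_c}(k\bar\tau)|$ is at most $CK^{d/2}/\eta$. Finally, $\varphi_c$ vanishes unless $c$ lies in a set of area at most $C(K\delta)^{2-d}$. Therefore

$$\kappa(\Psi_K)\le C\eta+CK^{-d/2}/\eta .$$

Let $K\to\infty$ and then $\eta\to0$. ∎

### B.3. Proof of Theorem 3

Let $H(c,\zeta)$ be either the entropy of the box or the indicator that the box has more than one color. This function is discontinuous, so we approximate it. Put $r_j=\operatorname{dist}(c+\zeta y_j,J)/(\eta\delta)$ and

$$\Phi_\eta=H\prod_j\min(1,r_j),\qquad \Theta_\eta=\sum_j\max(0,2-r_j).$$

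Both functions are observables:

- Property (O1) holds because a disc which misses $J$ lies in one basin.
- For (O2), a small displacement of the nodes changes each $r_j$ in a Lipschitz way. It can change a color only if some $r_j$ is correspondingly small, and then so is $\Phi_\eta$.
- For (O3), the map $T$ preserves colors and sends each node to within $O(\delta^2)$ of the corresponding node of the image box. It multiplies the distances to $J$ by $|T'(c)|$, up to $O(\delta^2)$.

We have $\Phi_\eta\le H\le\Phi_\eta+C\Theta_\eta$, and $\kappa(\Theta_\eta)\le C\eta^{2-d}$ by Eq. (B.1). Apply Lemmas 3 and 4 and let $\eta\to0$. It follows that $\delta^d\sum H$ and $\delta^{d-2}\int H\,dA$ converge to the same finite limit $\kappa_H$, with the required uniformity.

It remains to prove that $\kappa_H>0$. By (F1) and compactness, each disc $\Delta(y,r_0)$, $y\in J$, contains a disc of a fixed radius in every basin. Pulling back by (F2), each disc $\Delta(x,\delta)$, $x\in J$, contains two discs of radius $\delta/C$ which lie in different basins and are at least $\delta/C$ apart.

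There are at least $\delta^{-d}/C$ disjoint discs $\Delta(x,\delta)$ with $x\in J$. Hence the pairs $(x_1,x_2)$ in different basins with $\delta/C\le|x_1-x_2|\le2\delta$ have four-dimensional measure at least $\delta^{4-d}/C$.

Write $x_1=c+\zeta y_1$ and $x_2=c+\zeta y_2$, so that $|\zeta|\asymp\delta$. On these pairs $H(c,\zeta)$ is bounded away from zero. Integrating over $c$ and then over $\zeta$ shows that their measure is at most $C(\kappa_H+o(1))\delta^{4-d}$. Thus $\kappa_H>0$. ∎
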